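\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cont}{Cont}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Ord}{\ord^{(d)}_X(\xi)}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Par}[Thm]{}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{Thm}

\title{Hironaka's order and contact loci via a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bravo, Encinas and Pascual-Escudero proved that Hironaka's order at a point of
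maximum multiplicity is determined by the fat irreducible components of the
contact loci of the point. We give a short proof over any perfect field,
starting from the definitions of the invariants. The main step is a count of
weights in a characteristic polynomial.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In characteristic zero, the singularities of a variety can be resolved by
blowing up regular centers \cite{Hir}. Constructive proofs of this theorem
select the centers by means of numerical invariants, which are defined using
auxiliary embeddings and projections. In the spirit of Nash \cite{Nash}, one
would like to recover these numbers from the arcs of the variety. Bravo, Encinas
and Pascual-Escudero \cite{BEP} recovered one of them from the components of the
contact loci. Our aim is to simplify the proof of their theorem.

\medskip
\noindent{\bf Hironaka's order and the persistence of an arc}
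\medskip

Let $X$ be a variety of dimension $d$ over a perfect field $k$, and let $\xi$ be
a singular closed point of maximum multiplicity, with ideal $\m$. The first
refinement of the multiplicity at $\xi$ is {\em Hironaka's order in dimension
$d$}, a rational number denoted by $\Ord$.

Lejeune-Jalabert \cite{LJ} and Hickel \cite{Hickel} attached a sequence of
multiplicities to each arc $\varphi$ centered at $\xi$. The time that this
sequence takes to drop gives, after normalization, a number $\bar r_{X,\varphi}$,
the {\em normalized $\mathbb Q$-persistence} of $\varphi$. Its minimum over all
arcs is $\Ord$, by \cite{BEP1} in characteristic zero and \cite{BEP2} in general.

\medskip
\noindent{\bf Results}
\medskip

Let $v_1,\dots,v_\ell$ be the valuations of the exceptional prime divisors of the
normalized blow up of $X$ at $\xi$, and put $c_i=v_i(\m)$. For $m\geq1$, let
$m^*$ be the least integer $\geq m$ that is divisible by some $c_i$, and set
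\[
\delta_m=\inf\{\bar r_{X,\Psi}:\ \Psi\text{ is the generic point of a fat
irreducible component of }\Cont^{\geq m}(\m)\}.
\]

\noindent{\bf Theorem \ref{main}.} {\em For every $m\geq 1$,
\[
\Ord\ \leq\ \delta_m\ \leq\ \frac{m^*}{m}\,\Ord .
\]
In particular $\lim_{m\to\infty}\delta_m=\Ord$. If $m=nc_i$, then $\delta_m$ is
a minimum and equals $\Ord$.}

\medskip
\noindent{\bf Theorem \ref{divisorial}.} {\em If $m=nc_i$, then the maximal
divisorial set $C_X(nv_i)$ is a fat irreducible component of
$\Cont^{\geq m}(\m)$, and the minimum $\delta_m$ is attained at its generic
point.}
\medskip

Together these contain the main results of \cite{BEP}, Theorems 7.1 and 7.3.
There the assertion on maximal divisorial sets is made for $k=\mathbb C$, and the
valuation is not identified.

\medskip
\noindent{\bf Relation with earlier work}
\medskip

The proof in \cite{BEP} is the only one we know of; for later work on the
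persistence see \cite{BE,BBE}. We keep two of its ideas: to use arcs that induce
the valuations $nv_i$, and to compare such an arc with the generic point of a
component containing it. An upper bound for $\delta_m$ like the one above is
implicit in that proof. We also use Villamayor's local presentation of the
multiplicity \cite{V14}, which is needed to define $\Ord$. This is the only
result beyond standard algebraic geometry that we quote. The remaining
ingredients of \cite{BEP} are treated as follows.

\begin{itemize}
\item To pass from $X$ to a smooth variety of dimension $d$, \cite{BEP} uses the
finiteness theorem for elimination algebras \cite[Theorem 4.11]{V07}, and obtains
a reduction of the maximal ideal from Zariski's multiplicity formula. Here both
steps are instances of one determinant computation, Lemma \ref{det}.
\item To evaluate the persistence at $v_i$, \cite{BEP} lifts a finite projection
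to the blow ups \cite[Theorem 4.4]{ABV}, and compares the normalized blow ups of
$X$ and of an \'etale neighborhood. Here the equation given by Lemma \ref{det}
reduces this to a count of transcendence degrees.
\item To obtain a maximal divisorial set, \cite{BEP} uses
\cite[Proposition 2.12]{dFEI}, which rests on resolution of singularities (see
\cite[Corollary 3.16]{IR} for arbitrary characteristic). Here we compare two
valuations directly.
\end{itemize}
The formula for the persistence that \cite{BEP} imports from \cite{BEP2} is also
proved below, by a Taylor expansion.

\medskip
\noindent{\bf On the contents of the sections}
\medskip

Sections \ref{arcs} and \ref{order} contain the definitions and the formula for
the persistence. The determinant lemma and its two consequences are in Section
\ref{elimination}. The theorems are proved in Section \ref{components}, which
ends with an example where the upper bound is attained.

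\section{Arcs, contact loci and Rees valuations}\label{arcs}

All the questions are local at $\xi$, so we assume that $X=\Spec A$.

\begin{Par}{\bf Arcs and contact loci.}
An arc is a $k$-homomorphism $\varphi:A\to K[[t]]$, with $K$ a field. The arcs
centered at $\xi$ are the points of a scheme $\L(X,\xi)$. We write $v_\varphi(g)$
for the $t$-adic order of $\varphi(g)$, and likewise for ideals. The {\em order}
of $\varphi$ is $\nu_t(\varphi)=v_\varphi(\m)$, and
\[
\Cont^{\geq m}(\m)=\{\varphi\in\L(X,\xi):\nu_t(\varphi)\geq m\}.
\]
An arc is {\em fat} if it is injective; then $v_\varphi$ extends to a valuation
of $k(X)$. An irreducible closed set of arcs is {\em fat} if its generic point
is. The conditions $v_\varphi(g)\geq a$ are closed, so
\begin{equation}\label{special}
\varphi\in\overline{\{\psi\}}\quad\Longrightarrow\quad
v_\psi\leq v_\varphi\ \text{ on }A.
\end{equation}
In particular, an irreducible closed set that contains a fat arc is fat. If $v$
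is a positive integer multiple of the valuation of a prime divisor over $X$, the
{\em maximal divisorial set} $C_X(v)$ is the closure of
$\{\varphi:v_\varphi=v\}$ \cite[Definition 2.8]{Ishii}.
\end{Par}

\begin{Par}\label{rees}{\bf The Rees valuations of $\m$.}
Let $H_i$ be the prime divisor with valuation $v_i$ on the normalized blow up
$\overline X$ of $X$ at $\xi$. Choose $g_0\in\m$ with $v_i(g_0)=c_i$. Then $v_i$
has a center on the chart $C=A[\m/g_0]$ of the blow up, and its valuation ring is
the localization of the normalization $\overline C$ at a prime of height one.
Since $\overline C$ is finite over $C$, the residues in $k(H_i)$ of the
fractions $g/g_0$, $g\in\m$, generate a field of transcendence degree $d-1$
over $k$.

For every $n\geq1$ there is a fat arc $\eta$ with $v_\eta=nv_i$: map $A$ to the
completed valuation ring $k(H_i)[[t]]$, and substitute $t^n$ for $t$.
\end{Par}

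\begin{Par}\label{etale}{\bf \'Etale neighborhoods.}
Let $(X',\xi')\to(X,\xi)$ be \'etale. A family of arcs lifts uniquely once its
center has been lifted, so $\L(X',\xi')=\L(X,\xi)\otimes_{k(\xi)}k(\xi')$. Hence
$\L(X',\xi')\to\L(X,\xi)$ is finite and surjective. It preserves the order of
arcs, because $\m$ generates the maximal ideal of $\mathcal O_{X',\xi'}$. We
write $\varphi'$ for any lifting of $\varphi$.
\end{Par}

\section{Local presentations, Hironaka's order and the
$\mathbb Q$-persistence}\label{order}

Let $e>1$ be the multiplicity of $X$ at $\xi$.

\begin{Par}\label{setting}{\bf The setting.}
We recall Villamayor's local presentation \cite[\S\S5--7]{V14}. There is an
\'etale neighborhood $(X'=\Spec B,\xi')$ of $\xi$ and a finite extension
$S\subset B=S[\theta_1,\dots,\theta_q]$ of generic rank $e$, where $S$ is a
domain, smooth of dimension $d$ over $k$. Put $R=S[x_1,\dots,x_q]$, and embed
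$X'$ in $V=\Spec R$ by $x_j\mapsto\theta_j$. For any such extension, the minimal
polynomial $f_j(x_j)$ of $\theta_j$ over the fraction field of $S$ lies in
$S[x_j]$. If $b_j$ is its degree, then:
\begin{itemize}
\item[(P)] A point of $X'$ has multiplicity $e$ if and only if each $f_j$ has
order $b_j$, the largest possible, at that point of $V$. The same holds for the
strict transforms of $X'$ and of the $f_j$, after multiplying by an affine line
and blowing up any sequence of smooth centers of multiplicity $e$.
\end{itemize}
Generic ranks and minimal polynomials do not change when the ground field is
extended, so (P) also holds over any algebraically closed field $K\supset k$.

Let $\M\subset R$ be the maximal ideal of $\xi'$, let $\n=\M\cap S$, and let
$\nu_\n$ be the $\n$-adic order on $S$. By (P), $f_j\in\M^{b_j}$. Also
$\M^a\cap S=\n^a$ for all $a$, because a regular system of parameters of $S_\n$
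extends to one of $R_\M$.
\end{Par}

By a {\em filtration} $J_\bullet$ we mean a decreasing sequence of ideals with
$J_aJ_b\subset J_{a+b}$ and $J_a=(1)$ for $a\leq0$. A filtration of $R$ is
{\em differential} if the $k$-linear differential operators of order $\leq s$
map $J_a$ into $J_{a-s}$, for all $a$ and $s$. For instance, $\M^\bullet$ is
differential. If $v$ is $\nu_\n$ or the order along an arc, we put
\[
v(J_\bullet)=\inf_{a\geq1}\frac{v(J_a)}{a}.
\]

\begin{Def}\label{hironaka}
Let $I_\bullet$ be the smallest differential filtration of $R$ with
$f_j\in I_{b_j}$ for all $j$. Explicitly, give $D(f_j)$ the weight $b_j-s$ when
$D$ is an operator of order $\leq s<b_j$; then $I_a$ is generated by the products
of such elements of total weight at least $a$. The {\em elimination algebra} is
$\bigoplus_{a\geq0}(I_a\cap S)W^a$, and {\em Hironaka's order} is its order at
$\n$ (see \cite[5.1]{BEP}):
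\[
\Ord=\nu_\n(I_\bullet\cap S).
\]
\end{Def}

\begin{Def}
Let $\varphi:A\to K[[t]]$ be centered at $\xi$, and enlarge $K$ so that it is
algebraically closed. The graph $(\varphi,t)$ is an arc on
$X_K\times\mathbb A^1_K$. Blow up its center, lift the arc, and repeat, always
over $K$ (cf.\ \cite[Remark 2.2]{BEP}). The multiplicities
$e=e_0\geq e_1\geq\cdots$ at the successive centers form the {\em Nash
multiplicity sequence}. The {\em persistence} $\rho_{X,\varphi}$ is the least
$l$ with $e_l<e$, or $\infty$ if there is none. With $\varphi_n(t)=\varphi(t^n)$,
the {\em $\mathbb Q$-persistence} and, for non-constant $\varphi$, the
{\em normalized $\mathbb Q$-persistence} are
\[
r_{X,\varphi}=\lim_{n\to\infty}\frac{\rho_{X,\varphi_n}}{n},\qquad
\bar r_{X,\varphi}=\frac{r_{X,\varphi}}{\nu_t(\varphi)}.
\]
\end{Def}

The next formula is due to Bravo, Encinas and Pascual-Escudero \cite[\S5]{BEP2}.

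\begin{Prop}\label{taylor}
For every $\varphi\in\L(X,\xi)$ we have $r_{X,\varphi}=v_{\varphi'}(I_\bullet)$.
\end{Prop}

\begin{proof}
Take \'etale coordinates $z=(z_1,\dots,z_{d+q})$ on $V$ at $\xi'$. Their Hasse
derivatives $\Delta^\alpha$ form a local basis of the differential operators, so
\[
\lambda:=v_{\varphi'}(I_\bullet)=\min_{j,\ |\alpha|<b_j}
\frac{v_{\varphi'}(\Delta^\alpha f_j)}{b_j-|\alpha|}.
\]
\'Etale morphisms commute with blow ups and preserve multiplicities, so we may
compute the $e_l$ with $\varphi'$. In the formal coordinates $t$ and
$u=z-\varphi'(z)$ the graph is the $t$-axis. After $l$ blow ups its center
therefore has coordinates $t$ and $U=u/t^l$. If $e_0=\dots=e_{l-1}=e$, then by
(P) and Taylor's formula the strict transform of $f_j$ is
\[
t^{-lb_j}f_j=\sum_\alpha t^{-l(b_j-|\alpha|)}\,
\varphi'(\Delta^\alpha f_j)\,U^\alpha\in K[[t,U]].
\]
This has order at least $b_j$ exactly when
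$v_{\varphi'}(\Delta^\alpha f_j)\geq(l+1)(b_j-|\alpha|)$ for all $|\alpha|<b_j$.
By (P), $e_l=e$ if and only if $\lambda\geq l+1$. Thus
$\rho_{X,\varphi}=\lfloor\lambda\rfloor$. Likewise
$\rho_{X,\varphi_n}=\lfloor n\lambda\rfloor$, so $r_{X,\varphi}=\lambda$.
\end{proof}

\begin{Cor}\label{semicont}
If $\psi\in\L(X,\xi)$ and $\varphi\in\overline{\{\psi\}}$, then
$r_{X,\psi}\leq r_{X,\varphi}$.
\end{Cor}

\begin{proof}
For each $\lambda\leq\infty$, the arcs of $\mathbb Q$-persistence $\geq\lambda$
form the image of the closed set $\{\varphi':v_{\varphi'}(I_\bullet)\geq\lambda\}$
under the finite morphism of \ref{etale}. This image is closed.
\end{proof}

\section{Elimination along arcs}\label{elimination}

The following lemma applies both to $I_\bullet$ and to $\M^\bullet$. For
$I_\bullet$ the conclusion is due to Villamayor \cite[Theorem 4.11]{V07}, and the
use of characteristic polynomials and of invariance under translations comes
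from his elimination theory. He eliminates one variable at a time, using rings
of invariants of symmetric groups. We eliminate all of them at once by a change
of basis.

\begin{Lemma}\label{det}
Let $J_\bullet$ be a differential filtration of $R$ with $f_j\in J_{b_j}$ for all
$j$. Then every $g\in J_a$ satisfies in $B$ an equation
\begin{equation}\label{CH}
g^N+h_1g^{N-1}+\dots+h_N=0,\qquad h_l\in J_{al}\cap S.
\end{equation}
\end{Lemma}

\begin{proof}
The $S$-algebra $M=R/(f_1,\dots,f_q)$ is free of rank $N=b_1\cdots b_q$ and maps
onto $B$. Let $h_1,\dots,h_N\in S$ be the coefficients of the characteristic
polynomial of multiplication by $g$ on $M$. The equation holds by
Cayley--Hamilton. To see that $h_l\in J_{al}$, we compute the same polynomial
after extending scalars from $S$ to $R$. With $u_j=1\otimes x_j-x_j\otimes1$,
\[
R\otimes_SM=R[u]/\bigl(f_1(x_1+u_1),\dots,f_q(x_q+u_q)\bigr),\qquad
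1\otimes g=g(x+u),
\]
and the monomials $u^\alpha$ with all $\alpha_j<b_j$ form a basis over $R$.

Say that $\sum p_\gamma u^\gamma\in R[u]$ has {\em weight $\geq s$} if
$p_\gamma\in J_{s-|\gamma|}$ for all $\gamma$. These bounds add under
multiplication. As $J_\bullet$ is differential, $g(x+u)$ has weight $\geq a$ and
$f_j(x_j+u_j)$ has weight $\geq b_j$. The latter is monic of degree $b_j$ in
$u_j$, so taking the remainder on division by it does not lower weights. Hence
the matrix entry given by the coefficient of $u^\gamma$ in the remainder of
$g(x+u)u^\alpha$ lies in $J_{a+|\alpha|-|\gamma|}$.

In each term of a principal $l\times l$ minor, $\alpha$ and $\gamma$ run over the
same set of indices. The differences $|\alpha|-|\gamma|$ add up to zero, so the
term lies in $J_{al}$. Up to sign, $h_l$ is the sum of these minors.
\end{proof}

\begin{Cor}\label{lower}
For every non-constant $\varphi\in\L(X,\xi)$,
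\[
r_{X,\varphi}=v_{\varphi'}(I_\bullet\cap S),\qquad
\nu_t(\varphi)=v_{\varphi'}(\n),\qquad \bar r_{X,\varphi}\geq\Ord.
\]
\end{Cor}

\begin{proof}
Let $J_\bullet$ be as in the lemma, and put $v=v_{\varphi'}$ and
$\lambda=v(J_\bullet\cap S)$. If some $g\in J_a$ had $v(g)<a\lambda$, then $g^N$
would have smaller value than all the other terms of \eqref{CH}, which is
impossible. So $v(J_\bullet)=v(J_\bullet\cap S)$. Taking $J_\bullet=I_\bullet$
and $J_\bullet=\M^\bullet$ gives the two equalities, by Proposition \ref{taylor}
and \ref{etale}. The inequality follows, since $v(h)\geq v(\n)\,\nu_\n(h)$ for
all $h\in S$.
\end{proof}

\begin{Cor}\label{equality}
If $v_\eta=nv_i$, then $r_{X,\eta}=nc_i\cdot\Ord$.
\end{Cor}

\begin{proof}
By Corollary \ref{lower} it is enough to prove that $v_{\eta'}=nc_i\,\nu_\n$ on
$S$. By the same corollary there is a regular system of parameters
$y_1,\dots,y_d$ of $S_\n$ with $v_{\eta'}(y_1)=nc_i$. For $g\in\M^a$, write
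$[g/y_1^a]\in K$ for the constant term of $\eta'(g)/\eta'(y_1)^a\in K[[t]]$. Put
$w_j=[y_j/y_1]$, and let $F$ be the algebraic closure of $k(w_2,\dots,w_d)$ in
$K$. Any $h\in\n^a$ equals $P(y_1,\dots,y_d)$ for a form $P$ of degree $a$ over
$S_\n$. If $\overline P$ is the reduction of $P$ modulo $\n$, then
\begin{equation}\label{initial}
[h/y_1^a]=\overline P(1,w_2,\dots,w_d)\in F.
\end{equation}

For $g\in\M$, Lemma \ref{det} gives an equation \eqref{CH} with $h_l\in\n^l$.
Dividing it by $y_1^N$ shows that $[g/y_1]\in F$. So $F$ contains the residues
$[g/y_1]/[g_0/y_1]$ of the fractions $g/g_0$, $g\in\m$, and by \ref{rees} it has
transcendence degree at least $d-1$ over $k$. Therefore $w_2,\dots,w_d$ are
algebraically independent over $k$, and hence over $S/\n$.

If $a=\nu_\n(h)$, then $\overline P\neq0$, so \eqref{initial} is not zero. This
says that $v_{\eta'}(h)=nc_i\,a$.
\end{proof}

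\section{Fat components of contact loci and Hironaka's order}\label{components}

Recall that $\delta_m$ is the infimum of $\bar r_{X,\Psi}$ over the generic
points $\Psi$ of the fat irreducible components of $\Cont^{\geq m}(\m)$, and that
$m^*=\min_i c_i\lceil m/c_i\rceil$.

\begin{Thm}\label{main}
Let $X$ be a variety of dimension $d$ over a perfect field, and let $\xi$ be a
singular closed point of maximum multiplicity. For every $m\geq1$,
\[
\Ord\ \leq\ \delta_m\ \leq\ \frac{m^*}{m}\,\Ord .
\]
In particular $\lim_{m\to\infty}\delta_m=\Ord$. If $m=nc_i$, then $\delta_m$ is
a minimum and equals $\Ord$.
\end{Thm}

\begin{proof}
The lower bound is in Corollary \ref{lower}. Write $m^*=nc_i$, and take an arc
$\eta$ with $v_\eta=nv_i$. It is fat and has order $m^*\geq m$, so it lies in a
fat irreducible component of $\Cont^{\geq m}(\m)$. Let $\Psi$ be the generic
point of that component. By Corollaries \ref{semicont} and \ref{equality},
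\[
\bar r_{X,\Psi}=\frac{r_{X,\Psi}}{\nu_t(\Psi)}\leq\frac{r_{X,\eta}}{m}
=\frac{m^*}{m}\,\Ord .
\]
This is the upper bound. The limit follows from $m\leq m^*<m+c_1$. If $m^*=m$,
the two bounds agree and $\Psi$ attains them.
\end{proof}

\begin{Thm}\label{divisorial}
With the same hypotheses, let $m=nc_i$. Then $C_X(nv_i)$ is a fat irreducible
component of $\Cont^{\geq m}(\m)$, and its generic point $\Psi$ satisfies
$\bar r_{X,\Psi}=\Ord=\delta_m$.
\end{Thm}

\begin{proof}
Put $v=nv_i$ and $Z=\{\eta:v_\eta=v\}$. It is well known that $Z$ is irreducible
(cf.\ \cite[Proposition 3.4]{Ishii}, \cite{dFD}). Indeed, it is the image of the
set of arcs of $\overline X$ that are centered at the generic point of $H_i$ and
have order $n$ along $H_i$. Both $\overline X$ and $H_i$ are smooth at that point,
so \'etale coordinates identify this set with a non-empty open subset of an
infinite-dimensional affine space over $k(H_i)$.

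Let $T$ be an irreducible component of $\Cont^{\geq m}(\m)$ containing $Z$. It is
fat. Let $\Psi$ be its generic point and $w=v_\Psi$. It suffices to show that
$w=v$: then $\Psi\in Z$, so $T=\overline Z=C_X(v)$, and Corollary \ref{equality}
applies to $\Psi$.

Take $g_0$ and $C$ as in \ref{rees}. We have $w\leq v$ on $A$ by \eqref{special},
and $w(\m)\geq m=v(g_0)$. Hence $w(g_0)=v(g_0)=m$. Every element of $C$ is
$g/g_0^a$ with $g\in\m^a$, so $0\leq w\leq v$ on $C$. Choose $0\neq p\in C$ with
$p\overline C\subset C$. For $z\in\overline C$, apply these inequalities to
$pz^N$, divide by $N$ and let $N\to\infty$. This gives $0\leq w\leq v$ on
$\overline C$.

The center of $w$ on $\overline C$ thus contains $g_0$ and is contained in the
center of $v$, which has height one. So the two centers coincide, and $w$ is a
multiple of $v$. Since $w(g_0)=v(g_0)$, we get $w=v$.
\end{proof}

\begin{Rem}
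As in \cite{BEP}, we have taken $\xi$ to be closed. The proofs also apply to a
non-closed point, with the contact loci taken inside $\L(X,\xi)$. One localizes
$A$ at $\m$ and $S$ at $\n$. In \ref{rees} and in the proof of Corollary
\ref{equality}, one replaces $d$ by $\dim\mathcal O_{X,\xi}$, and $k$ by $k(\xi)$
and $k(\xi')$ respectively.
\end{Rem}

The surface of \cite[Example 7.2]{BEP} shows that the upper bound in Theorem
\ref{main} can be attained with $m^*>m$.

\begin{Ex}
Let $X=\{x^2y^3=z^6\}\subset\mathbb A^3_{\mathbb C}$, and let $\xi$ be the origin,
so that $e=5$. The normalization of $X$ is a plane, with
$(x,y,z)=(\sigma^3,\tau^2,\sigma\tau)$. Suppose that $\sigma$ and $\tau$ have
orders $a$ and $b$ along a fat arc $\varphi$. The computation in Proposition
\ref{taylor}, applied to the equation of $X$, gives
\[
r_{X,\varphi}=\min\{3a,2b\},\qquad \nu_t(\varphi)=\min\{3a,2b,a+b\}.
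\]
The $v_i$ are the monomial valuations with $(a,b)=(1,1)$ and $(1,2)$. So
$\{c_1,c_2\}=\{2,3\}$ and $\ord_X^{(2)}(\xi)=1$.

Let $m\geq5$ be prime to $6$. Then $m^*=m+1$ and
$\lceil m/3\rceil+\lceil m/2\rceil\leq m$. If $\varphi\in\Cont^{\geq m}(\m)$ has
$a+b>m$, we can therefore lower $a$ or $b$ and find a more general arc in
$\Cont^{\geq m}(\m)$. So the generic point of every fat component has order $m$.
Its $\mathbb Q$-persistence is at least $m+1$, because neither $3a$ nor $2b$ can
equal $m$. Hence $\delta_m=(m+1)/m$.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{ABV} C.~Abad, A.~Bravo, and O.~E. Villamayor~U.
Finite morphisms and simultaneous reduction of the multiplicity.
{\em Math. Nachr.}, 293:8--38, 2020.

\bibitem{BBE} A.~Benito, A.~Bravo, and S.~Encinas.
The asymptotic Samuel function and invariants of singularities.
{\em Rev. Mat. Complut.}, 37(2):603--652, 2024.

\bibitem{BE} A.~Bravo and S.~Encinas.
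Finite morphisms and Nash multiplicity sequences. arXiv:1912.00006.

\bibitem{BEP1} A.~Bravo, S.~Encinas, and B.~Pascual-Escudero.
Nash multiplicities and resolution invariants.
{\em Collect. Math.}, 68(2):175--217, 2017.

\bibitem{BEP2} A.~Bravo, S.~Encinas, and B.~Pascual-Escudero.
Nash multiplicity sequences and Hironaka's order function.
{\em Indiana Univ. Math. J.}, 69(6):1933--1973, 2020.

\bibitem{BEP} A.~Bravo, S.~Encinas, and B.~Pascual-Escudero.
Contact loci and Hironaka's order.
{\em Manuscripta Math.}, 166(1--2):131--165, 2021.
Numbering as in arXiv:1811.12203.

\bibitem{dFD} T.~de~Fernex and R.~Docampo.
Differentials on the arc space.
{\em Duke Math. J.}, 169(2):353--396, 2020.

\bibitem{dFEI} T.~de~Fernex, L.~Ein, and S.~Ishii.
Divisorial valuations via arcs.
{\em Publ. Res. Inst. Math. Sci.}, 44(2):425--448, 2008.

\bibitem{Hickel} M.~Hickel.
Sur quelques aspects de la g\'eom\'etrie de l'espace des arcs trac\'es sur un
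espace analytique.
{\em Ann. Fac. Sci. Toulouse Math. (6)}, 14(1):1--50, 2005.

\bibitem{Hir} H.~Hironaka.
Resolution of singularities of an algebraic variety over a field of
characteristic zero. I, II.
{\em Ann. of Math. (2)}, 79:109--326, 1964.

\bibitem{Ishii} S.~Ishii.
Maximal divisorial sets in arc spaces.
In {\em Algebraic geometry in East Asia---Hanoi 2005}, Adv. Stud. Pure Math. 50,
pages 237--249. Math. Soc. Japan, 2008.

\bibitem{IR} S.~Ishii and A.~Reguera.
Singularities in arbitrary characteristic via jet schemes. arXiv:1510.05210.

\bibitem{LJ} M.~Lejeune-Jalabert.
Courbes trac\'ees sur un germe d'hypersurface.
{\em Amer. J. Math.}, 112(4):525--568, 1990.

\bibitem{Nash} J.~F. Nash, Jr.
Arc structure of singularities.
{\em Duke Math. J.}, 81(1):31--38, 1995.

\bibitem{V07} O.~Villamayor~U.
Hypersurface singularities in positive characteristic.
{\em Adv. Math.}, 213(2):687--733, 2007.

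\bibitem{V14} O.~E. Villamayor~U.
Equimultiplicity, algebraic elimination, and blowing-up.
{\em Adv. Math.}, 262:313--369, 2014.

\end{thebibliography}
\end{document}
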